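\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Kinetic-type equations beyond the boundary case]
{Kinetic-type evolution equations beyond the boundary case: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a smoothing transformation on $\R$. Buraczewski, Kolesko and Meiners
found the self-similar limit of the solution to $\partial_t\mu_t+\mu_t=Q(\mu_t)$
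when the initial law has a moment of order larger than the minimizer of the spectral
function. Their proof rests on the convergence of the extremal process of the
branching random walk. We prove their theorem directly from the equation, by a
comparison principle and one Fourier inversion. No branching process appears. Beyond
textbook material, we quote only two classical facts about a centered random walk.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(A_1,A_2,\ldots)$ be nonnegative random weights such that
$N\defeq\max\{j:A_j\neq0\}$ is almost surely finite. For a probability measure $\mu$
on $\R$, let $Q(\mu)$ be the law of $\sum_{j=1}^NA_jX_j$, where the $X_j$ are i.i.d.\
with law $\mu$ and independent of $A$. This note concerns weak solutions of
\begin{equation}\label{eq:kinetic}
\partial_t\mu_t+\mu_t=Q(\mu_t).
\end{equation}
In terms of the characteristic functions $\phi_t$ of the $\mu_t$, the equation reads
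\begin{equation}\label{eq:integral}
\phi_t=e^{-t}\phi_0+\int_0^te^{-s}\widehat Q(\phi_{t-s})\dd s,
\qquad
\widehat Q(\phi)(\xi)\defeq\E\bigg[\prod_{j=1}^N\phi(A_j\xi)\bigg].
\end{equation}
The scale of the solution at large times is governed by the functions
\[
\Phi(\theta)\defeq\E\bigg[\sum_jA_j^\theta\bigg]-1
\qquad\text{and}\qquad
F(\theta)\defeq\Phi(\theta)/\theta .
\]
Here and below, sums over $j$ are restricted to the indices with $A_j>0$.

\subsection{Motivation and related models}
Equation \eqref{eq:kinetic} covers Kac's one-dimensional gas, its inelastic variants
and models of wealth exchange; see \cite{BL,BCG,BKM}. After an exponential change of
the frequency variable, \eqref{eq:integral} is also a nonlocal equation of Fisher--KPP
type, with complex-valued solutions. The power of $t$ in Theorem~\ref{thm:main} is then
Bramson's logarithmic delay \cite{Bramson}. We take this point of view.

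\subsection{State of the art and assumptions}
We work under three conditions.
\begin{enumerate}[\bf({A}1)]
\item $\Prob(A_j\in\varrho^\Z\cup\{0\}\text{ for all }j)<1$ for every $\varrho>1$.
\item For some $\vartheta>0$, both $\Phi(\vartheta)$ and
$\E[\sum_jA_j^\vartheta\log^2A_j]$ are finite, and
$\vartheta\,\E[\sum_jA_j^\vartheta\log A_j]=\Phi(\vartheta)$.
\item $X\defeq\sum_jA_j^\vartheta$ satisfies $\E[X\log_+^2X]<\infty$.
\end{enumerate}
Each is contained in the condition of the same name in \cite{BKM}.

There are three regimes. If $\mu_0$ is in the normal domain of attraction of a stable
law of index $\gamma<\vartheta$, then $\mu_t$ lives on the scale $e^{F(\gamma)t}$
\cite{BL,BCG}. For $\gamma=\vartheta$ the scale is
$t^{-1/(2\vartheta)}e^{F(\vartheta)t}$ \cite{BBM}. Lighter tails are the subject of the
following main theorem of Buraczewski, Kolesko and Meiners \cite{BKM}.

\begin{theorem}\label{thm:main}
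Assume {\rm(A1)--(A3)} and let $\vartheta<\gamma\le2$. Let $\mu_0\neq\delta_0$ have a
finite absolute moment of order $\gamma$, and mean zero if $\gamma>1$. Then
\eqref{eq:kinetic} has a solution $(\mu_t)_{t\ge0}$ such that
\[
\lim_{t\to\infty}\phi_t\big(t^{\frac3{2\vartheta}}e^{-F(\vartheta)t}\xi\big)
=\phi_\infty(\xi),\qquad\xi\in\R,
\]
where $\phi_\infty$ is the characteristic function of a random variable $Z$ that is not
almost surely constant. Moreover,
\begin{equation}\label{eq:fixed}
Z\overset{\mathrm{law}}{=}U^{F(\vartheta)}\sum_{j=1}^NA_jZ^{(j)},
\end{equation}
where $U$ is uniform on $(0,1)$, the $Z^{(j)}$ are copies of $Z$, and
$U,A,Z^{(1)},Z^{(2)},\ldots$ are independent.
\end{theorem}

The condition $\mu_0\ne\delta_0$ is tacit in \cite{BKM}. It is necessary, since
$\delta_0$ is stationary.

The proof in \cite{BKM} is the only one we know of; the later paper \cite{BDM} quotes
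the result. That proof represents $\mu_t$ by a continuous-time branching random walk
and transfers the moment conditions to its discrete skeletons. It then applies Madaule's
theorem on the extremal process \cite{Madaule}, which builds on A\"id\'ekon's theorem on
the minimum \cite{Aidekon}, together with truncation estimates from \cite{IKM}. The
Croft--Kingman lemma leads back to continuous time.

We use none of these results. In Section~\ref{sec:reduction}, a comparison principle
gives an upper bound and reduces convergence to the behavior at small frequencies. In
Section~\ref{sec:small}, we read off this behavior from Duhamel's formula, and one
integration against a convex function shows that the limit is non-degenerate.

Several ideas are borrowed. The order of the steps (upper bound, asymptotics ahead of
the front, convergence) is that of \cite{Bramson,Aidekon}. Comparison with a linear
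Dirichlet problem is the method of Hamel, Nolen, Roquejoffre and Ryzhik
\cite{HNRR,NRR}. The closest works in technique are its nonlocal versions, which treat
real solutions and compactly supported kernels: Graham \cite{Graham} uses ballot
estimates, and Roquejoffre \cite{Roq} uses Fourier analysis and odd data. The nonlinear
term is treated as a source by Durrett and Liggett \cite{DL} and by Berestycki, Brunet
and Derrida \cite{BBD}. Alsmeyer and Mallein \cite{AM} identify fixed points through
harmonic functions of the killed walk. Finally, we use a Fourier metric as in
\cite{GTW}, Stone's smoothing by band-limited kernels \cite{Stone}, and an integrability
argument familiar from Spitzer's work on the potential kernel \cite{Spitzer}.

\subsection{Representation of solutions: the random walk connection}
Put $c\defeq\Phi(\vartheta)$, $V_j\defeq-\vartheta\log A_j$ and
$\nu\defeq\E[\sum_je^{-V_j}\delta_{V_j}]$. By (A1) and (A2),
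\[
\nu(\R)=1+c,\qquad\int z\,\nu(\mathrm dz)=-c,\qquad
\sigma^2\defeq\int z^2\,\nu(\mathrm dz)\in(0,\infty).
\]
Let $(S_t)_{t\ge0}$ be the compound Poisson process with jump measure $\nu$ and added
drift $c$. It is centered, with variance $\sigma^2t$. It starts at $0$ under $\Prob$ and
at $x$ under $\Prob_x$, and $P_tf(x)\defeq\E[f(x+S_t)]$.

A characteristic function is determined by its values on $[0,\infty)$, and it will help
to admit other functions too. Let $\|f\|\defeq\sup_{\xi>0}\xi^{-\vartheta}|f(\xi)|$, and
let $\cX$ be the set of continuous $\phi:[0,\infty)\to\C$ with $|\phi|\le1$ and
$\|1-\phi\|<\infty$. A \emph{solution} is a family $(\phi_t)_{t\ge0}$ in $\cX$ that
satisfies \eqref{eq:integral} and for which $\|1-\phi_t\|$ is locally bounded. We
describe it by
\[
w(t,x)\defeq e^x\big(1-\phi_t(e^{-(x+ct)/\vartheta})\big),
\qquad t\ge0,\ x\in\R,
\]
and write $w(t)$ for $w(t,\cdot)$. Time shifts and dilations of $\xi$ preserve solutions.
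Hence $(t,x)\mapsto e^aw(t_0+t,x-a)$ also describes a solution, for all $a\in\R$ and
$t_0\ge0$.

\begin{proposition}\label{prop:representation}
\begin{enumerate}[\rm(a)]
\item Every $\phi_0\in\cX$ starts exactly one solution. If $\phi_0$ is a characteristic
function, so is every $\phi_t$. If $|\phi_0|\le\tilde\phi_0\in\cX$, then
$|\phi_t|\le\tilde\phi_t$ for all $t$.
\item Any two solutions satisfy $|w-\tilde w|(s+t)\le P_t|w-\tilde w|(s)$.
\item We have
\begin{equation}\label{eq:duhamel}
w(t)=P_tw(0)-\int_0^tP_{t-s}\,r(s)\dd s
\end{equation}
for a function $r$ that is nonnegative if $\phi_0\geq0$. With
$u_i\defeq e^{-x-V_i}w(t,x+V_i)$,
\begin{equation}\label{eq:r}
|r(t,x)|\le\E\bigg[\sum_je^{-V_j}|w(t,x+V_j)|\,\min\Big(2,\sum_i|u_i|\Big)\bigg].
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Tf(\xi)\defeq\E[\sum_jf(A_j\xi)]$, so that $\|Tf\|\le(1+c)\|f\|$. For
$\phi,\tilde\phi\in\cX$ we have
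$|\widehat Q(\phi)-\widehat Q(\tilde\phi)|\le T|\phi-\tilde\phi|$. Thus $\widehat Q$ is a
Lipschitz self-map of the complete convex set $\cX$, and the Picard iteration for
\eqref{eq:integral}, started from $\phi_0$, converges. Each step preserves both
properties in (a), and so does the locally uniform limit.

For two solutions, $d_t\defeq|\phi_t-\tilde\phi_t|$ satisfies
$d_t\le e^{-t}d_0+\int_0^te^{-s}Td_{t-s}\dd s$. Iteration gives
$d_t\le e^{t(T-1)}d_0$, which proves uniqueness. Next, by variation of constants,
\[
1-\phi_t=e^{t(T-1)}(1-\phi_0)
-\int_0^te^{(t-s)(T-1)}\big[T(1-\phi_s)-1+\widehat Q(\phi_s)\big]\dd s.
\]
The substitution $f\mapsto e^xf(e^{-x/\vartheta})$ turns $T$ into
$g\mapsto\int g(\cdot+z)\,\nu(\mathrm dz)$. Hence the time-dependent substitution
defining $w$ turns $e^{t(T-1)}$ into $P_t$. This gives (b) and \eqref{eq:duhamel}, with
\[
e^{-x}r(t,x)=\E\bigg[\sum_ju_j-1+\prod_j(1-u_j)\bigg]
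=\E\bigg[\sum_ju_j\Big(1-\prod_{i<j}(1-u_i)\Big)\bigg].
\]
Since $1-u_i$ is a value of $\phi_t$, the assertions on $r$ follow.
\end{proof}

Call a solution \emph{admissible} if $|1-\phi_0(\xi)|\le C\xi^\gamma$ for some
$\gamma>\vartheta$ and all $\xi\geq 0$. Then $|w(0,x)|\le Ce^{-\eta x}$ with
$\eta\defeq\gamma/\vartheta-1>0$. Throughout, $C$ denotes constants that may change from
line to line. Put $\br t\defeq1+t$, $a_t\defeq\frac32\log\br t$ and
$b_t\defeq\br t^{3/(2\vartheta)}e^{-F(\vartheta)t}$. The object of the theorem is
\begin{equation}\label{eq:q}
q(t,y)\defeq\br t^{3/2}w(t,y-a_t)=e^y\big(1-\phi_t(b_te^{-y/\vartheta})\big).
\end{equation}
Small frequencies $\xi=e^{-y/\vartheta}$ correspond to large $y$.

\section{Reduction to small frequencies}\label{sec:reduction}

This section establishes the following criterion.

\begin{lemma}\label{lem:reduction}
Suppose that an admissible solution satisfies, for some $\ell\in\C$,
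\begin{equation}\label{eq:linear}
\limsup_{t\to\infty}|q(t,y)-\ell y|=o(y)\qquad\text{as }y\to+\infty.
\end{equation}
Then $\phi_\infty(\xi)\defeq\lim_{t\to\infty}\phi_t(b_t\xi)$ exists for every $\xi\ge0$,
and
\begin{equation}\label{eq:origin}
1-\phi_\infty(\xi)=(\ell\vartheta+o(1))\,\xi^\vartheta\log(1/\xi)
\qquad\text{as }\xi\downarrow0.
\end{equation}
\end{lemma}

Let $\tau_a\defeq\inf\{n\in\{0,1,\ldots\}:S_n<-a\}$, which is almost surely finite. The
two facts that we quote hold for every centered random walk with finite positive
variance; see \cite[Section~2.2, including Lemma~2.2]{AS}.
\begin{enumerate}[\bf({R}1)]
\item The renewal function $R$ of the strict descending ladder heights, extended by $0$
on $(-\infty,0)$, satisfies $\E[R(x+S_1)]=R(x)$ and $C^{-1}(1+x)\le R(x)\le C(1+x)$ for
$x\ge0$.
\item $\Prob_x(\tau_0>n,\ S_n\in[z,z+1])\le C(1+x)(1+z)n^{-3/2}$ for $x,z\ge0$ and
$n\ge1$.
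\end{enumerate}
We also need a simple observation. If measurable functions satisfy
$0\le f_n(x)\le2e^x$ and $f_{n+1}\le P_1f_n$, then induction on $n$ gives
\begin{equation}\label{eq:stopping}
f_n(x)\le2e^{-a}+\E_x[f_0(S_n);\,\tau_a>n],\qquad a,x\in\R.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $B,\eta>0$, and let $v(t,x)$ be continuous in $x$ with
\[
0\le v(t,x)\le2e^x,\qquad v(0,x)\le Be^{-\eta x},\qquad v(s+t)\le P_tv(s).
\]
Then, with $C$ depending only on $B$, $\eta$ and $\nu$,
\[
v(t,x)\le C\br t^{-3/2}\big(1+(x+a_t)_+\big)
\qquad\text{and}\qquad
\int v(t,x)\dd x\le C\br t^{-1/2}.
\]
\end{lemma}

\begin{proof}
The measurable function $\sup_{h\ge0}e^{-h}v(t,x+h)$ obeys the same three inequalities.
So we may assume that $e^{-x}v(t,x)$ is nonincreasing in $x$, and then
$\sup_{[z,z+1]}v(t)\le e^2\int_{z-1}^zv(t)$. Put $I(t)\defeq\int v(t,x)\dd x$ and
$J(t)\defeq\int x_+v(t,x)\dd x$. Note that $I$ is nonincreasing and $v$ is bounded.

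Apply \eqref{eq:stopping} to $f_n=v(s+n)$, cut $[-a,\infty)$ into unit intervals and use
(R2). For $a,s\ge0$ and $n\ge1$ we get
\begin{equation}\label{eq:key}
v(s+n,x)\le2e^{-a}+Cn^{-3/2}\big(1+(x+a)_+\big)\big((1+a)I(s)+J(s)\big).
\end{equation}
The choice $s=0$, $a=a_n$ yields the first assertion at integer times, up to a logarithm:
\begin{equation}\label{eq:crude}
v(n,x)\le C(1+a_n)\br n^{-3/2}\big(1+(x+a_n)_+\big).
\end{equation}

This suffices to bound $J$. Let $\check R$ be the function in (R1) for the walk $-S$.
Then
\begin{align*}
\int\check R(x)v(n+1,x)\dd x
&\le\int\E[\check R(x-S_1)]v(n,x)\dd x\\
&\le\int\check R(x)v(n,x)\dd x
+\sup_{x<0}v(n,x)\int_{-\infty}^0\E[\check R(x-S_1)]\dd x .
\end{align*}
The last integral is finite because $\E[S_1^2]<\infty$, and the supremum is summable in
$n$ by \eqref{eq:crude}. Hence $J(n)\le C$. As $J(n+u)\le J(n)+\sigma I(n)$ for
$0\le u\le1$, the function $J$ is bounded.

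To bound $I(n)$, use $v\le2e^x$ for $x<-a_n$, the bound on $J$ for $x>\br n^{1/2}$, and
\eqref{eq:crude} in between. This gives $I(n)\le C(1+a_n)\br n^{-1/2}$.

Now let $t\ge2$, and take $n=\lfloor t/2\rfloor$, $s=t-n$ and $a=a_t$ in \eqref{eq:key}.
The last factor there is bounded, which proves the first assertion; for $t<2$ it is
trivial. Repeating the estimate of $I$ with this improved bound gives the second.
\end{proof}

For an admissible solution, $v=|w|$ satisfies the hypotheses, by
Proposition~\ref{prop:representation}(b) with $\tilde w=0$. Hence
\begin{equation}\label{eq:bounds}
|q(t,y)|\le C\min(e^y,1+y_+)
\qquad\text{and}\qquad
\|w(t)\|_{L^1}\le C\br t^{-1/2}.
\end{equation}
Applied to a difference of two solutions, the same lemma gives equicontinuity.

\begin{lemma}\label{lem:equi}
For an admissible solution,
\[
\omega(h)\defeq\sup_{t\ge0,\ y\in\R}\frac{|q(t,y+h)-q(t,y)|}{1+y_+}\to0
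\qquad\text{as }h\to0.
\]
\end{lemma}

\begin{proof}
Fix $L\ge0$ and let $v(t,x)\defeq e^L|w(t,x-L)-e^{-h}w(t,x-L+h)|$. This is $e^x$ times the
distance between two values of $\phi_t$, so $v\le2e^x$. Also $v(s+t)\le P_tv(s)$ by
Proposition~\ref{prop:representation}(b). The function $e^{\eta x/2}w(0,x)$ is continuous
and vanishes at $\pm\infty$, so $v(0,x)\le e^{-\eta x/2}$ for all small $|h|$. For such
$h$, Lemma~\ref{lem:upper} at $x=y+L-a_t$ gives
\[
|q(t,y)-e^{-h}q(t,y+h)|\le Ce^{-L}(1+L+y_+),
\]
with $C$ independent of $L$. In view of \eqref{eq:bounds}, it remains to let $h\to0$ and
then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $D(y)\defeq\limsup_{t,t'\to\infty}|q(t,y)-q(t',y)|$. This function is continuous by
Lemma~\ref{lem:equi}, at most $2e^y$ by \eqref{eq:q}, and $o(y)$ as $y\to+\infty$ by
\eqref{eq:linear}.

The solution $(s,y)\mapsto e^{a_t}w(t-1+s,y-a_t)$ equals $q(t,y)$ at $s=1$. At $s=0$ it
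equals $e^hq(t-1,y-h)$ with $h=a_t-a_{t-1}$, and this is $q(t-1,y)+o(1)$ as $t\to\infty$.
Compare the solutions belonging to $t$ and $t'$ by
Proposition~\ref{prop:representation}(b). Fatou's lemma, with the majorant from
\eqref{eq:bounds}, gives $D\le P_1D$.

Given $a,\varepsilon>0$, choose $M$ with $D\le M+\varepsilon R(\cdot+a)$. By
\eqref{eq:stopping} and (R1),
\[
D(y)\le2e^{-a}+M\,\Prob_y(\tau_a>n)+\varepsilon R(y+a).
\]
Letting $n\to\infty$, then $\varepsilon\to0$, then $a\to\infty$, we find $D=0$. So
$q(t,y)$ converges for every $y$, and both claims follow from \eqref{eq:q} and
\eqref{eq:linear}.
\end{proof}

\section{Asymptotics at small frequencies}\label{sec:small}

We now verify \eqref{eq:linear} for every admissible solution, and then show that the
limit is non-degenerate.

\subsection{Properties of the nonlinear term}

\begin{lemma}\label{lem:source}
For an admissible solution there is $r_*\in L^1(\R)$ such that
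\[
|r(t,y-a_t)|\le\br t^{-3/2}r_*(y),
\qquad\text{and}\qquad
\int_0^\infty\!\!\int|y|\,|r(t,y-a_t)|\dd y\dd t<\infty.
\]
\end{lemma}

\begin{proof}
On $\{X>0\}$, put $Y\defeq X^{-1}\sum_je^{-V_j}(1+|V_j|)$ and
$\Gamma_j\defeq2Y+2\log_+X+|V_j|\geq 2$. By the Cauchy--Schwarz inequality,
$\E[XY^2]\le\int(1+|z|)^2\nu(\mathrm dz)$. With (A3), this gives
\begin{equation}\label{eq:Gamma}
\E\bigg[\sum_je^{-V_j}\Gamma_j^2\bigg]<\infty.
\end{equation}
At $x=y-a_t$ we have $u_i=e^{-y-V_i}q(t,y+V_i)$. So for $y\ge0$, by \eqref{eq:bounds},
\[
\sum_i|u_i|\le C(1+y)e^{-y}XY\le Ce^{Y+\log_+X-y/2}.
\]
Write $\chi_\Gamma(z)\defeq\min(1,e^{(\Gamma-z)/2})$. Then \eqref{eq:r} shows that, for
all $y\in\R$,
\begin{equation}\label{eq:rchi}
|r(t,y-a_t)|\le C\br t^{-3/2}\,
\E\bigg[\sum_je^{-V_j}\chi_{\Gamma_j}(y+V_j)\,|q(t,y+V_j)|\bigg].
\end{equation}
For $\Gamma\ge2$ we have $\int\chi_\Gamma(z)\min(e^z,1+z_+)\dd z\le C\Gamma^2$. The first
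assertion now follows from \eqref{eq:bounds} and \eqref{eq:Gamma}.

For the second, substitute $z=y+V_j$ in \eqref{eq:rchi} and use $|y|\le|z|+\Gamma_j$.
Since $(z+\Gamma)\chi_\Gamma(z)\le C\Gamma$ for $z\ge0$, the two bounds in
\eqref{eq:bounds} give
\[
\br t^{-3/2}\int(|z|+\Gamma)\chi_\Gamma(z)|q(t,z)|\dd z
\le C\Gamma\min\big(\Gamma^2\br t^{-3/2},\br t^{-1/2}\big).
\]
The integral of the right-hand side over $t$ is at most $C\Gamma^2$, and
\eqref{eq:Gamma} applies again.
\end{proof}

In particular, $\int_0^\infty\!\int(1+|x|)|r(t,x)|\dd x\dd t<\infty$, and we may define
\[
\bar r(x)\defeq\int_0^\infty r(t,x)\dd t,
\qquad
m\defeq\int x\,\big(w(0,x)-\bar r(x)\big)\dd x.
\]
By \eqref{eq:duhamel}, $\frac{\mathrm d}{\mathrm dt}\int w(t)=-\int r(t)$. Since
$\|w(t)\|_{L^1}\to0$, it follows that $\int\bar r=\int w(0)$.

\subsection{Fourier inversion}

\begin{proposition}\label{prop:fourier}
Every admissible solution satisfies \eqref{eq:linear} with
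$\ell=\sqrt{2/\pi}\,\sigma^{-3}m$.
\end{proposition}

\begin{proof}
Write $\hat f(k)=\int e^{\imag kx}f(x)\dd x$. Given $\varepsilon>0$, take an even Schwartz
probability density $\rho$ with $\hat\rho$ compactly supported. By Lemma~\ref{lem:equi}
and the bound $\omega(h)\le C(1+|h|)$, we can rescale $\rho$ so that
$\int\rho\,\omega\le\varepsilon$. Constants may now depend on $\rho$. For $y>0$ let
\[
\Delta(t,y)\defeq(\rho*q(t))(y)-(\rho*q(t))(-y).
\]
The second term is bounded by \eqref{eq:bounds}, so
$|q(t,y)-\Delta(t,y)|\le\varepsilon(1+y)+C$. It therefore suffices to prove
\eqref{eq:linear} for $\Delta$ in place of $q$.

Let $W_{\sin}(t,k)\defeq\int\sin(kz)w(t,z-a_t)\dd z$, and define $W_{\cos}$ and
$r_{\sin}$ in the same way. By Fourier inversion,
\begin{equation}\label{eq:inversion}
\Delta(t,y)=\frac2\pi\br t^{3/2}\int_0^\infty\sin(ky)\hat\rho(k)W_{\sin}(t,k)\dd k.
\end{equation}
From \eqref{eq:duhamel} we get
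$\partial_t\hat w=-(\alpha+\imag\beta)\hat w-\hat r$, where
\[
\alpha(k)\defeq\int(1-\cos kz)\,\nu(\mathrm dz),\qquad
\beta(k)\defeq\int(\sin kz-kz)\,\nu(\mathrm dz).
\]
Multiplying by $e^{\imag ka_t}$ and taking the part that is odd in $k$, we obtain
\begin{equation}\label{eq:ode}
\partial_tW_{\sin}=-\alpha W_{\sin}+(ka_t'-\beta)W_{\cos}-r_{\sin}.
\end{equation}

From now on, $k>0$ lies in the support of $\hat\rho$, and $t\ge2$. We have
$\alpha(k)\sim\sigma^2k^2/2$ as $k\to0$, and $\alpha(k)>0$ by (A1). Thus
$\alpha(k)\ge k^2/C$. Solving the equation for $\hat w$ on $[s/2,s]$, with
\eqref{eq:bounds} and Lemma~\ref{lem:source}, gives for $s\ge1$
\begin{equation}\label{eq:cos}
|W_{\cos}(s,k)|\le\max_\pm|\hat w(s,\pm k)|
\le Ce^{-\alpha s/2}s^{-1/2}+Cs^{-3/2}\alpha^{-1}\le Cs^{-3/2}k^{-2}.
\end{equation}
Put $H(s,k)\defeq a_s'W_{\cos}(s,k)-r_{\sin}(s,k)/k$. By \eqref{eq:ode},
$W_{\sin}(t,k)=\Sigma_1+\dots+\Sigma_4$, where
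\begin{align*}
\Sigma_1&\defeq e^{-\alpha t}W_{\sin}(0,k)+k\int_0^{t/2}e^{-\alpha(t-s)}H(s,k)\dd s,\\
\Sigma_2&\defeq k\int_{t/2}^te^{-\alpha(t-s)}a_s'W_{\cos}(s,k)\dd s,\\
\Sigma_3&\defeq-\beta\int_0^te^{-\alpha(t-s)}W_{\cos}(s,k)\dd s,\\
\Sigma_4&\defeq-\int_{t/2}^te^{-\alpha(t-s)}r_{\sin}(s,k)\dd s.
\end{align*}
Let $\Delta_i$ be the contribution of $\Sigma_i$ to \eqref{eq:inversion}. We show that
$\Delta_1\to\ell y$ and $\Delta_2\to0$ as $t\to\infty$, while $\Delta_3$ and $\Delta_4$
are $o(y)$ as $y\to\infty$, uniformly in $t$.

\smallskip\noindent\emph{The term $\Delta_1$.}
By \eqref{eq:bounds} and Lemma~\ref{lem:source}, $\sup_k|H(s,k)|$ is integrable in $s$.
Moreover,
\[
H(s,0+)=a_s'\int w(s)-\int(x+a_s)r(s,x)\dd x
=\frac{\mathrm d}{\mathrm ds}\Big(a_s\int w(s)\Big)-\int x\,r(s,x)\dd x,
\]
so $\int_0^\infty H(s,0+)\dd s=-\int x\bar r(x)\dd x$. Hence
$|\Sigma_1|\le Cke^{-k^2t/C}$, and $\Sigma_1/k\to me^{-\sigma^2\kappa^2/2}$ when
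$k=\kappa/\sqrt t$ and $t\to\infty$. By dominated convergence,
\[
\Delta_1\to\frac2\pi\,my\int_0^\infty\kappa^2e^{-\sigma^2\kappa^2/2}\dd\kappa=\ell y.
\]

\smallskip\noindent\emph{The term $\Delta_2$.}
By \eqref{eq:cos}, $|\Sigma_2|\le Ck^{-1}t^{-5/2}\min(t,k^{-2})$. Since
$|\sin ky|\le ky$, this gives $|\Delta_2|\le Cyt^{-1/2}$.

\smallskip\noindent\emph{The term $\Delta_3$.}
Using \eqref{eq:bounds} for $s\le t/2$ and \eqref{eq:cos} for $s\ge t/2$, we get
\[
|\Sigma_3|\le C|\beta|\big(t^{1/2}e^{-\alpha t/2}+t^{-3/2}k^{-4}\big)
\le C|\beta|\,t^{-3/2}k^{-4}.
\]
Thus $|\Delta_3|\le C\int_0^\infty|\sin ky|\,|\beta(k)|k^{-4}\dd k$. This is $o(y)$ by
dominated convergence, because
\[
\int_0^\infty\frac{|\beta(k)|}{k^3}\dd k
\le\sigma^2\int_0^\infty\frac{u-\sin u}{u^3}\dd u<\infty.
\]

\smallskip\noindent\emph{The term $\Delta_4$.}
Let $K_u(y,z)\defeq\int_0^\infty\sin(ky)\sin(kz)\hat\rho(k)e^{-\alpha u}\dd k$. Clearly
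$|K_u|\le C|yz|u^{-3/2}$. Since $|\alpha'(k)|\le\sigma^2k$, integration by parts also
gives
\[
|K_u|\le\frac1{|z|}\int_0^\infty
\big|\partial_k\big(\sin(ky)\hat\rho(k)e^{-\alpha u}\big)\big|\dd k
\le C\frac{|y|}{|z|}u^{-1/2}.
\]
Splitting at $u=z^2$, we find $\int_0^\infty|K_u|\dd u\le C|y|$. By symmetry, this
integral is at most $C\min(|y|,|z|)$. Lemma~\ref{lem:source} now yields
\[
|\Delta_4|\le C\int r_*(z)\min(y,|z|)\dd z=o(y).\qedhere
\]
\end{proof}

\subsection{Non-degeneracy}
By Proposition~\ref{prop:representation}(a), it will be enough to consider real initial
data close to $1$.

\begin{lemma}\label{lem:positive}
Let $g:\R\to[0,1]$ be continuous, not identically zero, and compactly supported in
$(0,\infty)$. For all small $\varepsilon>0$, the solution with $w(0)=\varepsilon g$ has
$m>0$.
\end{lemma}

\begin{proof}
The solution is admissible, and Proposition~\ref{prop:representation} gives
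$0\le w\le\varepsilon$ and $r\ge0$. Put
\[
G(x)\defeq\int_0^\infty w(t,x)\dd t,\qquad
\Theta\defeq\sup_{b\in\R}\int_b^{b+1}G(x)\dd x>0.
\]
The function $f(x)=\log(1+e^{b-x})$ is strictly convex, with $|f'|,|f''|\le1$. The
generator of $-S$ maps it to
\[
\check Lf(x)=\int\big(f(x-z)-f(x)+zf'(x)\big)\,\nu(\mathrm dz).
\]
This is continuous and positive, so it is at least $c_0$ on $[b,b+1]$, where $c_0>0$
depends only on $\nu$. By \eqref{eq:duhamel},
\[
\int fw(t)-\int fw(0)=\int_0^t\!\!\int\big(w(s)\check Lf-r(s)f\big)\dd x\dd s.
\]
By \eqref{eq:bounds}, $\int fw(t)=O((1+a_t)\br t^{-1/2})\to0$. Using
$\int\bar r=\int w(0)$, we obtain
\begin{align*}
c_0\int_b^{b+1}G\le\int\big(f-f(0)\big)\big(\bar r-w(0)\big)
&\le\int|x|\big(\bar r(x)+w(0,x)\big)\dd x\\
&=m+2\int x_+\bar r(x)\dd x.
\end{align*}
Hence $\Theta<\infty$ and $m\ge c_0\Theta-2\int x_+\bar r(x)\dd x$.

On the other hand, $\sum_i|u_i|\le\varepsilon Xe^{-x}$. Integrating \eqref{eq:r} over $t$
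and over the intervals $[n,n+1]$ gives
\[
\int x_+\bar r(x)\dd x
\le\Theta\,\E\bigg[X\sum_{n\ge0}(n+1)\min(2,\varepsilon Xe^{-n})\bigg].
\]
For $\varepsilon\le1$ the sum is at most $C(1+\log_+X)^2$. By (A3) and dominated
convergence, the expectation is smaller than $c_0/2$ for small $\varepsilon$, and then
$m>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $|e^{\imag u}-1|\le2|u|^\gamma$ for $\gamma\le1$, and
$|e^{\imag u}-1-\imag u|\le2|u|^\gamma$ for $1<\gamma\le2$. So
$|1-\phi_0(\xi)|\le C|\xi|^\gamma$, and Proposition~\ref{prop:representation} provides an
admissible solution consisting of characteristic functions. By
Proposition~\ref{prop:fourier} and Lemma~\ref{lem:reduction}, $\phi_t(b_t\xi)$ converges
to a function $\phi_\infty$ that is continuous at $0$. By L\'evy's continuity theorem,
$\phi_\infty$ is a characteristic function and the convergence is locally uniform. In
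particular, $\br t$ may be replaced by $t$ in $b_t$.

Evaluate \eqref{eq:integral} at $b_t\xi$. Since $b_t/b_{t-s}\to e^{-F(\vartheta)s}$ and
$N<\infty$, dominated convergence gives
\[
\phi_\infty(\xi)=\int_0^\infty e^{-s}\,
\E\bigg[\prod_{j=1}^N\phi_\infty\big(e^{-F(\vartheta)s}A_j\xi\big)\bigg]\dd s.
\]
This is \eqref{eq:fixed}, with $U=e^{-s}$.

It remains to show that $Z$ is not constant. First, some $\mu_{t_0}$ is not a point mass.
Otherwise, $\mu_t\ge e^{-t}\mu_0$ forces $\mu_t=\delta_z$ for all $t$, with one $z\neq0$.
Then $Q(\delta_z)=\delta_z$, so $\sum_jA_j=1$ almost surely. Also $\vartheta<\gamma\le1$,
because $\mu_0$ is not centered. It follows that $c\ge0$ and that all $V_j\ge0$. As
$\sigma^2>0$, this contradicts $\int z\,\nu(\mathrm dz)=-c$.

Thus $|\phi_{t_0}|<1$ at some positive point, which we write as
$\lambda e^{-1/\vartheta}$. In Lemma~\ref{lem:positive}, take $g$ supported close to $1$
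and $\varepsilon$ small. The resulting solution $(\tilde\phi_t)_{t \geq 0}$ has
$\tilde m>0$ and satisfies $|\phi_{t_0}(\lambda\xi)|\le\tilde\phi_0(\xi)$ for all
$\xi\geq 0$. By Proposition~\ref{prop:representation}(a),
$|\phi_{t_0+t}(\lambda b_t\xi)|\le\tilde\phi_t(b_t\xi)$, and in the limit
\[
\big|\phi_\infty\big(\lambda e^{F(\vartheta)t_0}\xi\big)\big|\le\tilde\phi_\infty(\xi).
\]
By Proposition~\ref{prop:fourier} and \eqref{eq:origin}, the right-hand side is smaller
than $1$ for small $\xi>0$. Hence $Z$ is not almost surely constant.
\end{proof}

\end{document}
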